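\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bz}{\bar z}
\newcommand{\bzeta}{\bar\zeta}

\begin{document}

\title[Pseudoconvex neighbourhoods of pseudoholomorphic curves]{Pseudoconvex neighbourhoods of negative definite pseudoholomorphic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Grauert's theorem on the pseudoconvexity of negative definite curves holds in every almost complex $4$--manifold, for curves with arbitrary genera and singularities.
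\end{abstract}
\maketitle

\section{Introduction}

Grauert's criterion \cite{Gr} is the basic tool for localizing analysis near a curve in a complex surface. Recall that a compact curve with negative definite intersection matrix is the zero set of a plurisubharmonic function which is strictly plurisubharmonic off the curve. The curve therefore has arbitrarily small strictly pseudoconvex neighbourhoods, and these control all nearby holomorphic curves through the maximum principle. There is a symplectic counterpart as well. Gay and Stipsicz constructed $\omega$--convex neighbourhoods of negative definite configurations of symplectic surfaces, first for star-shaped graphs \cite{GS1} and then in general \cite{GS2}, cf.\ also \cite{GM}. Such a neighbourhood is pseudoconvex for an almost complex structure chosen to fit it.

Much less is known when a non-integrable structure $J$ is \emph{prescribed}. Grauert's proof uses the logarithm of a negatively curved Hermitian metric, and Rosay \cite[Proposition~2]{Ro} showed that in general no $J$--plurisubharmonic function has a logarithmic pole along a $J$--holomorphic curve, even locally. The known substitutes \cite{El,Pl,Ro} have weaker poles and do not give pseudoconvex neighbourhoods of compact curves. In the opposite direction, Zhang \cite{Zh} proved that curves collapsed by a degree one pseudoholomorphic map from an almost K\"ahler $4$--manifold are negative definite. Whether negative definiteness implies pseudoconvexity has, to the best of our knowledge, remained open, even for a single embedded curve.

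In this paper we show that it does, with no taming, genericity or transversality assumption. We first fix the terminology.

\begin{defn}
Let $(X,J)$ be a smooth almost complex $4$--manifold.
\begin{itemize}
\item A \emph{compact $J$--curve} is a finite union $C=\bigcup C_i$ of distinct images of somewhere injective $J$--holomorphic maps $\iota_i\colon\Sigma_i\to X$, where the $\Sigma_i$ are closed connected Riemann surfaces. It is \emph{negative definite} if the matrix $(C_i\cdot C_j)$ is.
\item A $C^2$ function $\rho$ is \emph{plurisubharmonic} (psh) if $(\rho\circ f)_{\zeta\bzeta}\geq0$ for all $J$--holomorphic discs $f(\zeta)$. It is \emph{strictly psh} if the inequality is strict wherever $df\neq0$.
\end{itemize}
\end{defn}

Every tangent direction is realized by a disc \cite{NW}, and $\Delta(\rho\circ f)=dd^c_J\rho(v,Jv)$ with $v=df(1)$ \cite[Lemma~1.2]{IR}. So on a compact set strict plurisubharmonicity is stable under $C^2$--small changes of $\rho$ and $C^1$--small changes of $J$.

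\begin{thm}\label{t:main}
Suppose that $C$ is a negative definite compact $J$--curve in a smooth almost complex $4$--manifold $(X,J)$. Then there are an open neighbourhood $\Omega$ of $C$ and a smooth proper psh function $\rho\colon\Omega\to[0,1)$ such that $\rho^{-1}(0)=C$ and $\rho$ is strictly psh on $\Omega\setminus C$. In particular, $C$ has a basis of neighbourhoods with smooth strictly pseudoconvex boundary.
\end{thm}

\begin{cor}\label{c:main}
Every compact subset of $\Omega$ laminated by $J$--holomorphic curves, and every non-constant $J$--holomorphic image of $\C$ in $\Omega$, is contained in $C$. If all $\Sigma_i$ have genus at least two, then $C$ has a basis of complete Kobayashi hyperbolic neighbourhoods.
\end{cor}

The converse of Theorem~\ref{t:main} holds for integrable $J$ but is false in general, see Remark~\ref{r:converse}.

For the proof we remove finitely many points from $C$, including the singular ones, and then
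\begin{enumerate}
\item find a homogeneous psh function on the normal bundle of each punctured component,
\item find a psh function near each removed point, and
\item glue these functions together.
\end{enumerate}

The main difficulty is (1). The normal bundle carries a Cauchy--Riemann operator which is only \emph{real} linear. Its antilinear part adds to the Levi form of a Hermitian norm a term which has no sign and can be arbitrarily large. We therefore allow the unit discs in the fibres to be arbitrary symmetric convex bodies, and describe them by their support functions. (Fibrewise convexity is used in a related way for polynomial hulls in \cite{AW}.) A Hahn--Banach argument in the manner of Sullivan \cite{Su} shows that the only obstruction is a generalized support function satisfying a matrix inequality. A Wirtinger type inequality on each fibre then shows that such an obstruction forces the degree of the bundle to be non-negative.

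For (2) we work in logarithmic coordinates, where $J$ is asymptotically integrable. We absorb the errors by small powers of distances, as in Chirka's function $\log|Z|+A|Z|$, cf.\ \cite[Lemma~1.4]{IR}.

Finally, (3) follows the technique of \cite{GS1,GS2}: models over the punctured components are matched with models at the special points, and the linear inequalities needed for the matching are solved using negative definiteness.

Throughout, $c$ and $K$ denote small and large positive constants, which may change from line to line.

\section{Plurisubharmonic functions on negative line bundles}

Let $N$ be a complex line bundle over a Riemann surface $\Sigma$, with a real linear Cauchy--Riemann operator $D$. In a holomorphic coordinate $z$ and a local frame,
\[
D\xi=\xi_{\bz}+B\xi+A\bar\xi .
\]
The complex linear part of $D$ is a holomorphic structure on $N$, and $B=0$ in holomorphic frames. The total space of $N$ carries an almost complex structure $J_D$, whose holomorphic discs are the pairs $(z(\zeta),\xi(\zeta))$ with $z$ holomorphic and $\xi_{\bzeta}+(B\xi+A\bar\xi)\overline{z_\zeta}=0$. In particular the fibres and the graphs of solutions of $D\xi=0$ are holomorphic. There are local solutions with prescribed values of $\xi$ and $\xi_z$ at a point.

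Let us call a function $\rho$ on the complement of the zero section a \emph{gauge of degree $k$} if it is smooth, positive, strictly $J_D$--psh, and $\rho(\lambda\xi)=\lambda^k\rho(\xi)$ for $\lambda>0$. If $\rho$ is a gauge and $s\geq1$, then $\rho^s$ is a gauge.

\begin{thm}\label{t:linear}
Suppose that $\Sigma$ is closed and connected, $N$ is a holomorphic line bundle with $\deg N<0$, and $D=\bar\partial+A$ with $A$ of class $C^2$. Then $N$ admits a gauge.
\end{thm}

For singular curves we will need a version with punctures and weights. We write $f=\mathcal O(|t|^s)$ if for every $j\geq0$ the derivatives of $f$ of order $j$ are $O(|t|^{s-j})$ as $t\to0$.

\begin{thm}\label{t:weighted}
Suppose that $\Sigma$ is closed and connected, $S\subset\Sigma$ is a finite set with $|S|\geq2$, and $N\to\Sigma$ is a complex line bundle. Let $D$ be a smooth real linear Cauchy--Riemann operator on $N|_{\Sigma\setminus S}$. Assume that near each $p\in S$, in a holomorphic coordinate $t$ centred at $p$ and a frame of $N$, its coefficients $A,B$ are $\mathcal O(1)$. If the real numbers $\mu_p$ satisfy
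\[
\deg N+\sum_{p\in S}\mu_p<0,
\]
then $N|_{\Sigma\setminus S}$ admits a gauge $\rho$, of some degree $k$, with $\rho\leq K|t|^{k\mu_p}|\xi|^k$ near each $p\in S$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:weighted} from Theorem~\ref{t:linear}]
Choose a prime $q>\max(4,|S|)$ so large that the integers $n_p=\lceil q\mu_p\rceil$ satisfy $q\deg N+\sum n_p<0$. The residues $1,\dots,1,1-|S|$ modulo $q$ are non-zero and have sum zero. Hence there is a connected cyclic cover $\widetilde\Sigma\to\Sigma$ of degree $q$, totally ramified over $S$ and unramified elsewhere. Near the point over $p$ it is given by $t=s^q$.

Pull back $N$ and $D$, and extend the bundle across this point using the fibre coordinate $\tilde\xi=s^{n_p}\xi$. The resulting bundle has degree $q\deg N+\sum n_p<0$. The new coefficients are
\[
q\bar s^{\,q-1}B(s^q)\qquad\text{and}\qquad q\bar s^{\,q-1}(s/\bar s)^{n_p}A(s^q).
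\]
They are $\mathcal O(|s|^{q-1})$, hence of class $C^3$. So there are holomorphic frames of class $C^3$, and Theorem~\ref{t:linear} gives a gauge $\tilde\rho\leq K|\tilde\xi|^k$. The sum of $\tilde\rho$ over the $q$ sheets is a gauge on $N|_{\Sigma\setminus S}$, bounded by $K|t|^{kn_p/q}|\xi|^k$ near $p$.
\end{proof}

The rest of this section is devoted to Theorem~\ref{t:linear}. Let $N^*$ be the real dual of $N$, and let $Y\to\Sigma$ be the circle bundle of lines in $N^*$. We consider functions $h$ on $N^*\setminus0$ with $h(\lambda\eta)=|\lambda|h(\eta)$. After fixing a Hermitian metric they become functions on $Y$.

In a holomorphic coordinate and frame put $\eta_\theta(\xi)=\re(e^{-i\theta}\xi)$. Then $(z,\theta)\in\C\times\R/\pi\Z$ are coordinates on $Y$, and $h$ is represented by the $\pi$--periodic function $h(z,\theta)=h(z,\eta_\theta)$. With
\[
a=Ae^{-2i\theta},\qquad w=h+ih_\theta
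\]
define
\begin{equation}\label{e:QPR}
\begin{aligned}
Qh&=h_{z\bz}+\re(a_z\bar w)-|a|^2h,\\
Ph&=h_{z\theta}+ih_z+i\bar aw,\\
Rh&=h_{\theta\theta}+h,
\end{aligned}
\qquad\qquad
M(h)=\begin{pmatrix}Qh&Ph\\ \overline{Ph}&Rh\end{pmatrix}.
\end{equation}

The matrix $M(h)$ has an invariant meaning. For a local solution $\xi$ let $F_\xi(z,\theta)=\eta_\theta(\xi(z))$. For this function $w=e^{-i\theta}\xi$, so $w_{\bz}=-a\bar w$ and $w_{z\bz}=-a_z\bar w+|a|^2w$. It follows that
\begin{equation}\label{e:kills}
M(F_\xi)=0 .
\end{equation}
At a given point of $Y$ we can choose $\xi$ and $\xi_z$ so that $F_\xi$ and $h$ have the same $1$--jet. At that point $M(h)=M(h-F_\xi)$ is then the Hermitian form
\[
v\mapsto\operatorname{Hess}(h-F_\xi)(v,\bar v)
\]
on the span $\mathcal V$ of $\partial_z$ and $\partial_\theta$. The bundle $\mathcal V\subset TY\otimes\C$ is the preimage of $T^{1,0}\Sigma$. Thus $M$ is a globally defined linear differential operator, taking functions on $Y$ to Hermitian forms on $\mathcal V$.

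Theorem~\ref{t:linear} will be derived by duality from the following statement.

\begin{prop}\label{p:degree}
Suppose that $h$ is a non-zero, non-negative measure on $Y$ such that $M(h)\geq0$ in the sense of distributions. Then $\deg N\geq0$.
\end{prop}

The key is an inequality on a single fibre of $Y$. From now on all integrals in $\theta$ are over a period $[0,\pi]$.

\begin{lem}\label{l:fibre}
Suppose that $h(z,\theta)$ is smooth and $\pi$--periodic, with $h>0$ and $Rh>0$. Put
\[
U=\int\log h\,d\theta,\qquad W=2\int a\log h\,d\theta .
\]
Then
\[
\int\Big(Qh-\frac{|Ph|^2}{Rh}\Big)\frac{d\theta}{h}\leq U_{z\bz}+\re W_z .
\]
\end{lem}

\begin{proof}
Write $P,R$ for $Ph,Rh$, and let $u=\log h$ and $f=u_z$. We have $\int a_z\,d\theta=0$ and $a_\theta=-2ia$. Integration by parts gives
\[
\int a_z(1-iu_\theta)\,d\theta=2\int a_zu\,d\theta=W_z-2\int af\,d\theta .
\]
Therefore
\[
\int\frac{Qh}{h}\,d\theta=U_{z\bz}+\re W_z+\int\big(|f|^2-2\re(af)-|a|^2\big)\,d\theta,
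\]
and it remains to prove that
\begin{equation}\label{e:goal}
\int\Big(\frac{|P|^2}{hR}-|f|^2+2\re(af)+|a|^2\Big)\,d\theta\geq0 .
\end{equation}

First we claim that every smooth $b$ with $b(\theta+\pi)=-b(\theta)$ satisfies
\begin{equation}\label{e:wirt}
\int\Big(\frac{|b_\theta|^2}{hR}-\frac{|b|^2}{h^2}\Big)\,d\theta\geq0 .
\end{equation}
We may assume that $b$ is real, so that it vanishes at some $\theta_0$ and at $\theta_0+\pi$. The curve $\sigma=we^{i\theta}$ satisfies
\[
\sigma_\theta=iRe^{i\theta},\qquad \im(\bar\sigma\sigma_\theta)=hR>0,\qquad
\Big(\frac{\sigma_\theta}{hR}\Big)_\theta+\frac{\sigma}{h^2}=0 .
\]
Its argument $\theta+\arctan(h_\theta/h)$ increases strictly, by $\pi$ over a period. Hence $\gamma=\im(\overline{\sigma(\theta_0)}\sigma)$ solves the same differential equation and is positive on $(\theta_0,\theta_0+\pi)$, with simple zeros at the ends. On this interval the integrand of \eqref{e:wirt} equals
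\[
\frac{\gamma^2}{hR}\Big(\Big(\frac b\gamma\Big)_\theta\Big)^2+\Big(\frac{b^2\gamma_\theta}{\gamma hR}\Big)_\theta .
\]
The last term integrates to zero, which proves the claim.

Now take $b=e^{i\theta}(2h_z+\bar aw)$. Using $w_\theta=-iw+iR$ we find $b_\theta=e^{i\theta}(2P+i\bar aR)$. Consequently
\begin{align*}
\frac{|b_\theta|^2}{hR}&=\frac{4|P|^2}{hR}+4\re\Big(\frac{-iaP}{h}\Big)+|a|^2(1+u_{\theta\theta}+u_\theta^2),\\
\frac{-iaP}{h}&=-iaf_\theta+af(1-iu_\theta)+|a|^2(1+iu_\theta),\\
\frac{|b|^2}{h^2}&=4|f|^2+4\re\big(af(1-iu_\theta)\big)+|a|^2(1+u_\theta^2).
\end{align*}
Since $|a|$ does not depend on $\theta$ and $\int-iaf_\theta\,d\theta=2\int af\,d\theta$, the left side of \eqref{e:wirt} is exactly four times the left side of \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:degree}]
Until the last step we work in a chart over a small disc, which we shrink when necessary. A superscript $\ep$ denotes convolution with a standard mollifier.

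\emph{Step 1: $h$ and $h_\theta$ are bounded.} Let $H=\int h\,d\theta$. Integrating $Qh\geq0$ over the fibres gives
\[
H_{z\bz}+3\re\int a_zh\,d\theta-|A|^2H\geq0,
\]
so $H_{z\bz}\geq-KH$. The mollifications of $H$ satisfy the same inequality and have bounded mass. By the local maximum principle \cite[Theorem~9.20]{GT} they are locally uniformly bounded.

Since $Rh^\ep\geq0$, the function $h^\ep(z,\cdot)$ is the support function of a centrally symmetric convex set, whose boundary points are $w^\ep e^{i\theta}$. So
\begin{equation}\label{e:support}
h^\ep(z,\theta')\geq\big|\re\big(w^\ep(z,\theta)e^{i(\theta-\theta')}\big)\big|\qquad\text{for all }\theta,\theta'.
\end{equation}
Integrating in $\theta'$ gives $2|w^\ep|\leq\int h^\ep d\theta\leq K$. Hence $h$ and $h_\theta$ are bounded functions.

\emph{Step 2: smoothing.} Let $h_\ep=h^\ep+\ep$. Every term in \eqref{e:QPR} either has constant coefficients, or is a Lipschitz function times $h$ or $h_\theta$. Therefore, uniformly,
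\[
Qh_\ep=(Qh)^\ep+O(\ep),\qquad Ph_\ep=(Ph)^\ep+O(\ep),\qquad Rh_\ep=(Rh)^\ep+\ep .
\]
As $M(h)^\ep\geq0$, the matrix $M(h_\ep)+\operatorname{diag}(K\ep,0)$ is semipositive for large $K$. That is, $Qh_\ep-|Ph_\ep|^2/Rh_\ep\geq-K\ep$. By Lemma~\ref{l:fibre} the functions $U_\ep,W_\ep$ associated to $h_\ep$ satisfy
\begin{equation}\label{e:approx}
(U_\ep)_{z\bz}+\re(W_\ep)_z\geq-K\int\frac{\ep}{h_\ep}\,d\theta\geq-K\pi .
\end{equation}
Let $h_\ep^*(z)=h_\ep(z,\theta_\ep)$ be the maximum of $h_\ep(z,\cdot)$. Applying \eqref{e:support} at $\theta=\theta_\ep$ we get
\begin{equation}\label{e:cos}
\log|\cos(\theta-\theta_\ep)|\leq\log h_\ep-\log h_\ep^*\leq0 .
\end{equation}
Since $\int a\,d\theta=0$, both $W_\ep$ and $U_\ep-\pi\log h_\ep^*$ are uniformly bounded.

\emph{Step 3: the limit.} Let $T_\ep$ be the real part of the Cauchy transform of a cut-off of $W_\ep$. It is uniformly bounded, and $(T_\ep)_{z\bz}=\re(W_\ep)_z$ on a smaller disc. By \eqref{e:approx} the functions $U_\ep+T_\ep+K\pi|z|^2$ are subharmonic, and they are uniformly bounded above. Along a sequence $\ep\to0$ they either tend to $-\infty$ locally uniformly, or have a subsequence converging in $L^1_{\rm loc}$ and almost everywhere \cite[Theorem~4.1.9]{Ho}.

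In the first case $h=0$ on the disc. In the second, $h_\ep^*(z)$ stays away from $0$ for almost every $z$. For almost every $z$ the uniformly Lipschitz functions $h_\ep(z,\cdot)$ converge uniformly to $h(z,\cdot)$, so \eqref{e:cos} shows that $h>0$ almost everywhere. As $\Sigma$ is connected and $h\neq0$, the second case occurs near every point.

By \eqref{e:cos} the functions $\log h_\ep(z,\cdot)$ are uniformly integrable for almost every $z$. Hence $U_\ep$ and $W_\ep$ converge almost everywhere to the functions $U$ and $W$ associated to $h$. The convergence of $W_\ep$ is bounded, so $W_\ep$ and $T_\ep$, and therefore also $U_\ep$, converge in $L^1_{\rm loc}$. Finally $\ep/h_\ep\leq1$ tends to $0$ almost everywhere. Thus \eqref{e:approx} gives
\begin{equation}\label{e:limit}
U_{z\bz}+\re W_z\geq0
\end{equation}
in the sense of distributions.

\emph{Step 4: globalization.} Under a holomorphic change of fibre coordinate $\xi'=g\xi$ we have
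\[
h'(z,\theta)=|g|\,h(z,\theta-\arg g),\qquad a'(z,\theta)=a(z,\theta-\arg g).
\]
So $U'=U+\pi\log|g|$ and $W'=W$. This means that $|\xi|e^{-U/\pi}$ is a singular Hermitian metric on $N$, and that $W\,d\bz$ is a global $(0,1)$--form on $\Sigma$. The curvature current $i\pi^{-2}\partial\bar\partial U$ of this metric has integral $\deg N$, while $\partial(W\,d\bz)$ has integral zero. Now \eqref{e:limit} implies $\deg N\geq0$.
\end{proof}

We can now construct the gauge.

\begin{proof}[Proof of Theorem~\ref{t:linear}]
Fix a volume form on $Y$. For a smooth semipositive Hermitian form $\tau$ on $\mathcal V^*$ let $L_\tau h=\langle M(h),\tau\rangle$. Let $c_\tau$ be the continuous function with $\int_YL_\tau h=\int_Yc_\tau h$ for all smooth $h$. The functions $c_\tau$ form a convex cone in $C^0(Y)$.

Suppose that this cone misses the open cone of negative functions. Then the Hahn--Banach theorem gives a non-zero, non-negative measure $h$ which is non-negative on every $c_\tau$. This says that $M(h)\geq0$, contradicting Proposition~\ref{p:degree}. So $c_\tau<0$ for some $\tau$, and after a small perturbation $\tau$ is positive definite. In a chart $L=L_\tau$ then has the form
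\[
Lh=\kappa\big(Qh+2\re(\bar\alpha Ph)+sRh\big),\qquad\kappa>0,\quad s>|\alpha|^2 .
\]
Thus $L$ is a scalar elliptic operator with $C^1$ coefficients on the closed connected manifold $Y$. By the Krein--Rutman theorem it has a positive $C^2$ eigenfunction $h$. The eigenvalue is negative, since $\int_YLh=\int_Yc_\tau h<0$. Approximating $h$ in $C^2$, we obtain a smooth function with
\[
h>0,\qquad Lh<0 .
\]

Choose a smooth positive density $\nu$ on the fibres of $Y$. For a large even integer $k$ and $\xi\in N_z$ set
\[
\rho(\xi)=\int_{Y_z}\Big(\frac{\eta(\xi)}{h(\eta)}\Big)^k\,\nu(d\eta).
\]
This is a smooth function on $N$. On each fibre it is a homogeneous polynomial, which is positive and has positive definite Hessian off the origin. So its Levi form is positive on vertical vectors off the zero section. Every other direction is tangent to the graph of a local solution $\xi(z)$.

For such a solution let $g=F_\xi/h$. By \eqref{e:kills} we have $L(gh)=0$, which reads
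\[
\mathcal Lg:=g_{z\bz}+2\re(\bar\alpha g_{z\theta})+sg_{\theta\theta}+\re(\beta g_z)+\beta'g_\theta=-\frac{Lh}{\kappa h}\,g .
\]
The coefficients are smooth in $\theta$ and do not depend on $\xi$, and the factor on the right is positive. We use finitely many relatively compact charts, so the constants below are independent of $\xi$ and $k$. By ellipticity, $G=g^k$ satisfies
\[
\mathcal LG\geq ckG+ck(k-1)g^{k-2}|g_z|^2 .
\]
On the other hand, $\rho\circ\xi=\int G\nu\,d\theta$. Integrating the $\theta$--derivatives by parts we get
\[
(\rho\circ\xi)_{z\bz}\geq\int(\mathcal LG)\,\nu\,d\theta-K\int\big(G+k|g|^{k-1}|g_z|\big)\,\nu\,d\theta .
\]
Since
\[
Kk|g|^{k-1}|g_z|\leq ck(k-1)g^{k-2}|g_z|^2+\frac{K^2}{2c}G,
\]
for large $k$ we conclude that
\begin{equation}\label{e:sub}
(\rho\circ\xi)_{z\bz}\geq\rho\circ\xi .
\end{equation}
Hence $\rho$ is a gauge.
\end{proof}

\begin{rem}
If $\deg N<0$, then $D\xi=0$ has no non-zero bounded solution on \emph{any} covering of $\Sigma$. Indeed, by \eqref{e:sub} the function $f=\rho\circ\xi$ is bounded and satisfies $\Delta f\geq cf\geq0$ on a complete surface of bounded curvature. So it vanishes by the Omori--Yau maximum principle. For finite coverings this is the familiar consequence of counting zeros.
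\end{rem}

\section{Neighbourhoods of singular points}

Let $C$ be a compact $J$--curve. It is an embedded surface away from finitely many points \cite[Appendix~E]{MS}. Fix a finite set $S\subset C$ containing these points and at least two points of each component, and let $S_i=\iota_i^{-1}(S)$. Fix also positive integers $m_i$; they will be specified in the next section.

Let $N_i$ be the normal bundle of $C_i$ over $\Sigma_i\setminus S_i$, and let $e(z,\xi)$ be a tubular neighbourhood map. We will only use $e$ over compact subsets. In the splitting into tangential and normal directions, the block of $J$ taking tangential to normal vectors vanishes at $\xi=0$. So as $\lambda\to0$ the pull-back of $J$ by $(z,\xi)\mapsto e(z,\lambda\xi)$ converges in $C^\infty_{\rm loc}$. The limit is $J_{D_i}$, where $D_i$ is the normal Cauchy--Riemann operator of $C_i$.

Next we describe $C$ near a point $p\in S$. Foliate a neighbourhood of $p$ by $J$--holomorphic discs, with the disc through $p$ transverse to all branches of $C$ \cite[Lemma~5.4]{Ta}, and take isothermal coordinates on the leaves. We obtain smooth coordinates $Z=(x,y)\in\C^2$ centred at $p$, in which $J(p)$ is standard and all maps $y\mapsto(x_0,y)$ are $J$--holomorphic. The equations of a $J$--holomorphic disc become
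\begin{equation}\label{e:CR}
x_{\bzeta}=\alpha(x,y)\,\overline{x_\zeta},\qquad y_{\bzeta}=\beta(x,y)\,\overline{x_\zeta},
\end{equation}
with $\alpha,\beta$ smooth and vanishing at the origin.

In a suitable holomorphic coordinate $t$ on $\Sigma_i$, a branch of $C$ at $p$ is a smooth map $(t^n,\text{const}\cdot t^n)+\mathcal O(|t|^{n+1})$, cf.\ \cite[Appendix~E]{MS}. So locally over $x\neq0$ the curve $C$ is a union of disjoint graphs $y=y_a(x)$, $a=1,\dots,d$. These \emph{sheets} are permuted as $x$ goes around $0$. For some $\gamma\in(0,1]$ and constants $c_a$,
\begin{equation}\label{e:sheets}
y_a(x)=c_ax+\mathcal O(|x|^{1+\gamma}).
\end{equation}
We write $m_a=m_i$ if the sheet $a$ belongs to $C_i$.

Along a disc missing $C$ and $\{x=0\}$ put $w_a=\log(y-y_a(x))$. By \eqref{e:CR},
\[
(y-y_a)_{\bzeta}=\big(\beta-\alpha\,\partial_xy_a-\partial_{\bar x}y_a\big)\overline{x_\zeta}.
\]
The bracket vanishes at $y=y_a$, because the sheet is $J$--holomorphic. Subtracting its value there and applying Hadamard's lemma we get
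\begin{equation}\label{e:w}
(w_a)_{\bzeta}=\big(B_a+A_ae^{\bar w_a-w_a}\big)\,\overline{x_\zeta},
\end{equation}
where $A_a,B_a$ are smooth functions of $(x,y,y_a,\partial_xy_a)$. We record two consequences.

First, near $p$ we identify $N_i$ with the vertical tangent lines and take
\[
e(t,\xi)=(x(t),y(t)+\xi).
\]
The frame $\partial_y$ extends $N_i$ to a line bundle on $\Sigma_i$. Letting $y\to y_a$ in \eqref{e:w}, we see that in this frame the coefficients of $D_i$ are $-B_a\overline{x_t}$ and $-A_a\overline{x_t}$, evaluated on the branch. By \eqref{e:sheets} they are $\mathcal O(1)$, as Theorem~\ref{t:weighted} requires.

Second, consider the branch corresponding to a point $o\in S_i$, and let $a$ be the sheet containing its point with parameter $t\neq0$. The function
\[
f_o(t)=\prod_{b\neq a}(y_a-y_b)^{m_b}
\]
is single valued, bounded and nowhere zero on a punctured disc. Applying \eqref{e:w} for the sheets $b\neq a$ along the branch, we find that $\partial_{\bar t}f_o/f_o$ is bounded. Its Cauchy transform $T$ is continuous, and $f_oe^{-T}$ is bounded and holomorphic. Hence for an integer $\nu_o\geq0$,
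\begin{equation}\label{e:nu}
f_o(t)=t^{\nu_o}\cdot(\text{a continuous, nowhere zero function}).
\end{equation}
As all factors of $f_o$ are bounded, there is an integer $n_0\geq1$ such that for small $x$
\begin{equation}\label{e:sep}
|y_a-y_b|\geq2|x|^{n_0}\qquad(a\neq b).
\end{equation}

\begin{prop}\label{p:local}
Near $p$ there is a continuous function $\phi\geq0$ which vanishes exactly on $C$ and is smooth and strictly psh off $C$. Moreover, on the branch corresponding to $o\in S_i$,
\[
\lambda^{-m_i}\phi(e(t,\lambda\xi))\longrightarrow\phi_o(t,\xi)\qquad(\lambda\to0)
\]
in $C^\infty_{\rm loc}$ on $\{t\neq0,\ \xi\neq0\}$. Here $\phi_o$ is a gauge of degree $m_i$ for $D_i$ over a punctured disc, and $\phi_o\geq c|t|^{\nu_o}|\xi|^{m_i}$.
\end{prop}

\begin{proof}
Let $\Lambda=2+\max|c_a|$. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\Lambda]$ and to $0$ on $[2\Lambda,\infty]$, and put
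\[
\tilde y_a=c_ax+\chi(|y|/|x|)\,(y_a(x)-c_ax).
\]
Fix $0<\delta<\min(\gamma,1/n_0)$ and define $\phi=e^\Phi$, where
\[
\Phi=\sum_{a=1}^d\big(m_a\log|y-\tilde y_a|+|y-\tilde y_a|^\delta\big)+|Z|^\delta .
\]
This is a single valued function, smooth off $C$ and tending to $-\infty$ along $C$. We check plurisubharmonicity in two regions.

\emph{The region $|y|\geq\Lambda|x|$.} Rescale by $r=|Z|$, so that we work near a fixed compact part of the unit sphere which misses the lines $y=c_ax$. The rescaled structure is $O(r)$--close to the standard one in $C^1$. Up to a constant and an error $O(r^\gamma)$ in $C^2$, the rescaled function is
\[
\sum_am_a\log|y-c_ax|+r^\delta\Big(\sum_a|y-c_ax|^\delta+|Z|^\delta\Big).
\]
For the standard structure the first sum is pluriharmonic and the bracket is strictly psh. Since $\delta<\gamma$, both $\Phi$ and $\phi$ are strictly psh in this region for small $r$. The same rescaling shows that along any $J$--holomorphic disc near $p$, away from $p$,
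\begin{equation}\label{e:Z}
(|Z|^\delta)_{\zeta\bzeta}\geq c|Z|^{\delta-2}|Z_\zeta|^2 .
\end{equation}

\emph{The region $|y|<\Lambda|x|$.} Here $\tilde y_a=y_a$, the quantities $|Z|$ and $|x|$ are comparable, and $|y-y_a|\leq K|x|$. For a disc through a point off $C$ put
\[
\omega_0=x_\zeta/x,\qquad\omega_a=(w_a)_\zeta,\qquad\|\omega\|^2=\sum_{a=0}^d|\omega_a|^2 .
\]
By \eqref{e:CR} and \eqref{e:sheets} we have $|Z_\zeta|+|Z_{\bzeta}|\leq K|x|\,\|\omega\|$. Differentiating the first equation of \eqref{e:CR} gives $x_{\zeta\bzeta}=\alpha_\zeta\overline{x_\zeta}+\alpha\,\overline{x_{\zeta\bzeta}}$, so $|x_{\zeta\bzeta}|\leq K|x|^2\|\omega\|^2$.

The bracket in \eqref{e:w} is bounded. Its $\zeta$--derivative is $O(\|\omega\|)$, since the second derivatives of $y_a$ are $O(1/|x|)$. Therefore
\[
|(w_a)_{\bzeta}|\leq K|x|\,\|\omega\|,\qquad|(w_a)_{\zeta\bzeta}|\leq K|x|\,\|\omega\|^2 .
\]
Together with \eqref{e:Z} and $|y-y_a|^\delta=e^{\delta\re w_a}$, this yields
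\begin{align}
\Phi_{\zeta\bzeta}&\geq c|x|^\delta|\omega_0|^2+c\sum_{a=1}^d|y-y_a|^\delta|\omega_a|^2-K|x|\,\|\omega\|^2,\label{e:second}\\
2\Phi_\zeta&=\sum_{a=1}^dm_a\omega_a+O(|x|^\delta\|\omega\|).\label{e:first}
\end{align}

Let $a_0$ be a sheet for which $|y-y_a|$ is minimal. By \eqref{e:sep} we have $|y-y_a|\geq|x|^{n_0}$ for all other sheets. The remaining quantity $\omega_{a_0}$ is controlled by \eqref{e:first}: for small $x$,
\[
\|\omega\|^2\leq K\Big(|\Phi_\zeta|^2+|\omega_0|^2+\sum_{a\geq1,\ a\neq a_0}|\omega_a|^2\Big).
\]
Combining this with \eqref{e:second} and $n_0\delta<1$, for small $x$ we get
\begin{equation}\label{e:margin}
\phi_{\zeta\bzeta}=\phi\,\big(\Phi_{\zeta\bzeta}+|\Phi_\zeta|^2\big)\geq c\,\phi\,|x|^{n_0\delta}\|\omega\|^2 .
\end{equation}
So $\phi$ is strictly psh here as well.

Finally substitute $y=y_a+\lambda\xi$. The term $|\lambda\xi|^\delta$ of $\Phi$ tends to zero with all derivatives, and $\lambda^{-m_i}\phi$ converges to
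\[
\phi_o=|\xi|^{m_i}\,|f_o(t)|\,\exp\Big(|Z(t)|^\delta+\sum_{b\neq a}|y_a-y_b|^\delta\Big).
\]
The lower bound on $\phi_o$ follows from \eqref{e:nu}. In the rescaled coordinates $\omega_a=\xi_\zeta/\xi$. So on compact subsets of $\{t\neq0,\ \xi\neq0\}$ the quantity $|\omega_0|^2+|\omega_a|^2$ dominates the squared length of the tangent vector of the disc, uniformly in $\lambda$. Hence \eqref{e:margin} passes to the limit, and $\phi_o$ is strictly $J_{D_i}$--psh.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}

We first relate the exponents $\nu_o$ to the intersection matrix.

\begin{lem}\label{l:deg}
For every $i$,
\[
m_i\deg N_i+\sum_{o\in S_i}\nu_o=C_i\cdot\sum_jm_jC_j .
\]
\end{lem}

\begin{proof}
Choose a section $s$ of $N_i$ with non-degenerate zeros which equals $\partial_y$ on small discs around the points of $S_i$. Push $\iota_i$ off itself to $e(z,\ep s(z))$, with $\ep$ small. Outside the discs the new surface meets $C$ only at the zeros of $s$. These contribute $m_i\deg N_i$ to its intersection number with $\sum m_jC_j$.

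Near $p\in S$ the function $F=\prod_b(y-y_b(x))^{m_b}$ extends continuously across $x=0$. It vanishes exactly on $C$, and has degree $m_j$ on small positively oriented normal circles of $C_j$. So the contribution of the disc around $o$ is the winding number of $F$ along its boundary. There
\[
F=\ep^{m_i}\prod_{b\neq a}(y_a+\ep-y_b)^{m_b},
\]
whose winding number for small $\ep$ is $\nu_o$ by \eqref{e:nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(m_i)$ be the rational solution of the system $C_i\cdot\sum_jm_jC_j=-1$. We claim that all $m_i$ are positive. Write $\sum m_jC_j=E^+-E^-$, where $E^\pm$ have non-negative coefficients and no common component. Distinct components intersect non-negatively, so if $E^-\neq0$ then
\[
(E^+-E^-)\cdot E^-\geq-E^-\cdot E^->0,
\]
contradicting the system. Thus all $m_i\geq0$, and $m_i=0$ would contradict the $i$th equation. After scaling, the $m_i$ are positive integers with $C_i\cdot\sum_jm_jC_j<0$.

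By Lemma~\ref{l:deg} we can choose $\mu_o>\nu_o/m_i$ for $o\in S_i$ such that
\[
\deg N_i+\sum_{o\in S_i}\mu_o<0 .
\]
Theorem~\ref{t:weighted} provides gauges $\rho_i$ on $N_i|_{\Sigma_i\setminus S_i}$. Raising them to suitable powers, we may assume that $\rho_i$ has degree $\ell m_i$, with $\ell\geq1$ independent of $i$. Then near $o\in S_i$ Proposition~\ref{p:local} gives
\begin{equation}\label{e:ratio}
\rho_i/\phi_o^\ell\leq K|t|^{\ell(m_i\mu_o-\nu_o)}\longrightarrow0\qquad(t\to0).
\end{equation}

\emph{Matching the models.} Fix $r>0$ so small that Proposition~\ref{p:local} applies over $\{|x|\leq2r\}$ on every branch at every point of $S$. By homogeneity and compactness there is a single constant $c_0>0$ with $\rho_i>2c_0\phi_o^\ell$ over all the circles $|x|=r$.

Let $\psi$ be a smooth convex function equal to $1$ on $(0,\frac12]$ and to the identity on $[2,\infty)$. The regularized maximum $\widetilde{\max}(s_1,s_2)=s_2\psi(s_1/s_2)$ is convex and homogeneous of degree one. Its partial derivatives are non-negative and never both zero. So applied to two gauges of the same degree it gives a gauge. Over each punctured disc $\{0<|x|\leq r\}$ replace $\rho_i$ by $\widetilde{\max}(\rho_i,c_0\phi_o^\ell)$. We obtain gauges $\rho_i'$ of degree $\ell m_i$. By \eqref{e:ratio} there is $r'<r$ such that
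\[
\rho_i'=c_0\phi_o^\ell\qquad\text{over }\{0<|x|\leq r'\}
\]
on every branch.

\emph{Gluing.} On a small polydisc $\{|x|<r'/2,\ |y|<r_1\}$ around each $p\in S$, containing the branches over $\{|x|<r'/2\}$, put $\rho=c_0\phi^\ell$. Over the complement in $\Sigma_i$ of the discs $\{|x|\leq r'/4\}$, and for $|\xi|<\ep$, put
\[
\rho(e(z,\xi))=\chi(z)\,c_0\phi^\ell(e(z,\xi))+(1-\chi(z))\,\rho_i'(z,\xi).
\]
Here $\chi$ is a cut-off function on $\Sigma_i$, equal to $1$ on the discs $\{|x|\leq r'/2\}$ and supported in the discs $\{|x|<r'\}$. For small $\ep$ the two definitions agree where both apply. So $\rho$ is a continuous function on a neighbourhood of $C$, vanishing exactly on $C$ and smooth elsewhere. On the polydiscs it is strictly psh off $C$ by Proposition~\ref{p:local}.

On the tubes, Proposition~\ref{p:local} and the choice of $r'$ show that
\[
\lambda^{-\ell m_i}\rho(e(z,\lambda\xi))\longrightarrow\rho_i'(z,\xi)\qquad(\lambda\to0)
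\]
in $C^2$, uniformly near $|\xi|=1$. At the same time the rescaled almost complex structures converge to $J_{D_i}$ in $C^1$. Since $\rho_i'$ is a gauge, $\rho$ is strictly psh for $0<|\xi|<\ep$ once $\ep$ is small enough.

\emph{Smoothing along $C$.} Choose a compact neighbourhood of $C$ in the domain of $\rho$, and $\ep_0>0$ smaller than the minimum of $\rho$ on its boundary. Let $\Omega$ be the part of this neighbourhood where $\rho<\ep_0$. Let $\kappa_j$ be smooth convex functions which vanish on $(-\infty,\ep_0/(j+1)]$ and have positive derivative elsewhere. Each $\kappa_j\circ\rho$ is smooth. If $\kappa=\sum_j\ep_j\kappa_j$ with $\ep_j>0$ decreasing fast enough, then $\kappa\circ\rho$ is smooth too. It is strictly psh off $C$, hence psh on $\Omega$ by continuity. So $\kappa\circ\rho/\kappa(\ep_0)$ is the required function. Its sublevel sets at regular values tending to $0$ form the required basis of neighbourhoods.
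\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
A subharmonic function is constant if it has an interior maximum, or if it is bounded on $\C$. By strictness, $\rho$ is not constant on a non-constant disc meeting $\Omega\setminus C$. Applying this to a leaf through a maximum point of $\rho$ on a lamination, or to an entire curve, proves the first statement.

A non-constant entire curve in $C$ lifts to some $\Sigma_i$. So if all $\Sigma_i$ have genus at least two, then $\Omega$ contains no such curve. By \cite[Theorem~1]{IR}, a relatively compact strictly pseudoconvex domain is either complete hyperbolic or contains a non-constant $J$--holomorphic image of $\C$. This proves the second statement.
\end{proof}

\begin{rem}\label{r:converse}
Without integrability, negative definiteness is not necessary for the conclusion of Theorem~\ref{t:main}. Take the trivial line bundle over an elliptic curve with $D\xi=\xi_{\bz}-\bar\xi$; this is a quotient of the example in \cite[Part~III]{Ro}. Along solutions
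\[
(|\xi|^2)_{z\bz}=|\xi_z|^2+3|\xi|^2 .
\]
So $|\xi|^2$ is strictly psh off the zero section, although the zero section has self-intersection $0$.
\end{rem}

\end{document}
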